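# Generic blow-up in the Keller–Segel particle scheme involves $k$ or $2k-2$ particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Gallouët asked whether the first aggregate of their particle approximation of the one-dimensional Keller–Segel equation contains exactly the minimal number $k$ of particles. We prove that, outside a set of initial data of codimension at least one, there is a single aggregate and it has $k$ or $2k-2$ particles. On at least half of each parameter interval only $k$ occurs generically. For every $k\ge3$, the value $2k-2$ occurs on an open set of data for suitable parameters. We also prove that every aggregate of every solution converges to a profile, including at the transition parameters, where a linear collapse rate appears.

## 1. Introduction

Let $N\ge2$, $\chi>0$ and
$$a=\frac{2\chi}{N+1},\qquad \kappa=\frac2a,\qquad k=\max(2,\lceil\kappa\rceil),\qquad \alpha_m=(m-1)\Big(\frac m\kappa-1\Big).$$
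On $\Omega_m=\{X_1<\dots<X_m\}$ define
$$E_m(X)=-\sum_{i<m}\log(X_{i+1}-X_i)+a\sum_{i<j}\log(X_j-X_i).$$
We study the scheme $\dot X=-\nabla E_N(X)$ of [1, 2] in the supercritical regime $\kappa<N$. Every solution has a finite lifespan $T$, and we shall see that $X(T)=\lim_{t\to T}X(t)$ exists. A *cluster* is a maximal set of at least two particles that coincide at time $T$. A *profile* is a solution $Y\in\Omega_m$ of $\nabla E_m(Y)=Y$.

### Previous results

The best results I know for this system are those of Calvez and Gallouët [2]. For $k-1<\kappa<k$ they proved the following.

* Every blow-up set has at least $k$ particles.
* There are basins of stability, in which $k$ particles start close together and far from the others, where exactly $k$ particles aggregate.
* If all blow-up sets have $k$ particles, the parabolically rescaled clusters converge to profiles along subsequences.

They also analysed $N=3$ in detail. Their *discrete mass quantization problem* asks whether the first blow-up set has exactly $k$ particles. For $N=3$ they found that this fails only for symmetric data. They left open the problem for general data, the convergence without extraction, and the transition cases $\kappa\in\mathbb N$. Their sequel [3] concerns power-law energies.

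Two results on different models are related. For the planar Brownian Keller–Segel particle system, the size of the cluster at explosion is deterministic [4]. For the planar PDE, a collision of two collapsing solitons is constructed in [5].

### New results

Let $G\subset\Omega_N$ be the set of data that produce exactly one cluster, of size $k$.

**Theorem A (generic blow-up).**

1. Outside a set of initial data of Hausdorff dimension at most $N-1$, there is exactly one cluster, and its size is $k$ or $2k-2$.
2. $G$ is open and nonempty. If $\kappa\ge k-\frac12$, or $N<2k-2$, or $k=2$, then $\dim_H(\Omega_N\setminus G)\le N-1$. In these cases $G$ is therefore open, dense and of full measure.
3. For each $k\ge3$ there is $\delta_k>0$ with the following property. If $N\ge2k-2$ and $k-1<\kappa<k-1+\delta_k$, a nonempty open set of data produces a cluster of exactly $2k-2$ particles.

So the quantization problem has a positive generic answer in case 2, and a negative answer, even generically, in case 3. I do not determine the exact set of $\kappa\in(k-1,k-\frac12)$ for which quantization fails on an open set.

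**Theorem B (all solutions).** For every solution $X(T)$ exists, and each cluster $I$ has size $m\ge k$.

1. If $m>\kappa$, then $(X_I(t)-X_I(T))/\sqrt{2(T-t)}$ converges to a profile.
2. If $m=\kappa$, then $E_m$ has a unique critical point $\omega_*$ of mean zero and norm one, and
$$\frac{X_I(t)-\bar X_I(t)}{T-t}\longrightarrow \Big(\frac1{u_-}+\frac1{u_+}\Big)(\max\omega_*)\,\omega_* .$$
Here $\bar X_I$ is the mean of $X_I$, and $u_\pm$ are the two gaps adjacent to $I$ at time $T$. A missing gap counts as $+\infty$.

The main step is to determine the possible sizes of linearly stable profiles (Section 4).

The block variance estimates and the induction in Lemma 3 refine those of [2], where the use of the Łojasiewicz inequality was proposed. Its use for perturbed gradient flows follows [6]. Testing a second variation with a conformal vector field, here $y^2\partial_y$, is a classical device in geometry. Section 5 uses the standard invariant cone method.

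## 2. Blocks of particles

For $X\in\Omega_m$ and $f\in\mathbb R^m$ put $f[i,j]=(f_j-f_i)/(X_j-X_i)$. Then
$$\langle\nabla E_m,f\rangle=-\sum_i f[i,i+1]+a\sum_{i<j}f[i,j],\qquad
\nabla^2E_m(f,f)=\sum_i f[i,i+1]^2-a\sum_{i<j}f[i,j]^2. \tag{1}$$
With $\mathbf 1=(1,\dots,1)$, we have in particular
$$\langle\nabla E_m,\mathbf 1\rangle=0,\quad \langle\nabla E_m,X\rangle=\alpha_m,\quad \nabla^2E_m\mathbf 1=0,\quad \nabla^2E_m\,X=-\nabla E_m .$$
Hence $\frac d{dt}|X|^2=-2\alpha_N<0$, and $T<\infty$.

**Lemma 1.** There is $C_0=C_0(N,a)$ such that $\sum_i|X_i(t)-X_i(t')|\le C_0|t-t'|^{1/2}$.

*Proof.* Let $\psi'(x)$ be the sign of $\#\{i:X_i(t)>x\}-\#\{i:X_i(t')>x\}$. Since both configurations are ordered, the left side equals $\sum_i[\psi(X_i(t))-\psi(X_i(t'))]$.

Let $\varphi(x)$ be the average of $\psi$ on $[x-b,x+b]$. Then $|\varphi-\psi|\le b$ and $\mathrm{Lip}(\varphi')\le1/b$. By (1), $|\frac d{dt}\sum\varphi(X_i)|\le C/b$. The left side is thus at most $2Nb+C|t-t'|/b$. Take $b=|t-t'|^{1/2}$. ∎

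So $X(T)$ exists. By maximality of $T$, there is at least one cluster.

A *block* $J$ is a set of at least two consecutive indices. Put $Z_J=X_J-\bar X_J\mathbf 1$, $\rho_J=|Z_J|$ and $\omega_J=Z_J/\rho_J$. Let $u_\pm$ be the gaps adjacent to $J$, and let $d_J=\min(u_-,u_+)$. Then
$$\dot X_J=-\nabla E_{|J|}(Z_J)+R_J,\qquad |R_J|\le C/d_J .$$
Take the scalar product with $Z=Z_J$ and use $\sum Z_i=0$:
$$\rho_J\dot\rho_J=-\alpha_{|J|}-\frac{\max Z}{u_+}-\frac{|\min Z|}{u_-}+a\sum_{l\notin J}\sum_{i\in J}\frac{Z_i^2}{(X_l-X_i)(X_l-\bar X_J)}. \tag{2}$$
The last sum is nonnegative. Both $\max Z$ and $|\min Z|$ lie in $[\rho_J/(2|J|),\rho_J]$. Therefore
$$-\alpha_{|J|}-\frac{2\rho_J}{d_J}\le\rho_J\dot\rho_J\le-\alpha_{|J|}-\frac{\rho_J}{2Nd_J}+aN\frac{\rho_J^2}{d_J^2}. \tag{3}$$

**Lemma 2.** There is $\eta=\eta(N,a)>0$ with the following property. If $k\le|J|<N$ and $\rho_J(t_0)\le\eta d_J(t_0)$, then $T-t_0\le8N\rho_J(t_0)d_J(t_0)$, and $d_J\ge d_J(t_0)/2$ on $[t_0,T]$.

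*Proof.* Write $\rho_0,d_0$ for the values at $t_0$. By Lemma 1, $d_0/2\le d_J\le2d_0$ as long as $t-t_0\le cd_0^2$. Since $\alpha_{|J|}\ge0$, for small $\eta$ the bound (3) shows that $\rho_J$ decreases on this interval, with $\dot\rho_J\le-1/(8Nd_0)$. Thus $\min(T-t_0,cd_0^2)\le8N\rho_0d_0$. The right side is less than $cd_0^2$ for small $\eta$. ∎

**Lemma 3.** Let $I$ be a cluster and $b>0$. If $\rho_I\ge c(T-t)^b$ near $T$, then all gaps in $I$ are at least $c'(T-t)^b$ near $T$, for some $c'>0$.

*Proof.* We bound $\rho_J/(T-t)^b$ from below for every block $J\subset I$, by downward induction on $|J|$.

If $J\ne I$, then $d_J\to0$, and near $T$ the nearest neighbour of $J$ belongs to $I$. Adjoining it to $J$ and using the induction hypothesis gives $\rho_J+d_J\ge c(T-t)^b$.

If $|J|\ge k$, Lemma 2 and $d_J\to0$ force $\rho_J>\eta d_J$ at all times, which suffices.

If $|J|<k$, then $\alpha_{|J|}<0$. Whenever $\rho_J/(T-t)^b$ is below a small fixed threshold, $\rho_J/d_J$ is small, and (3) gives $\dot\rho_J>0$. So the ratio increases below that threshold, and is bounded away from zero. ∎

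## 3. Proof of Theorem B

Put $\sigma=T-t$. Let $I$ be a cluster of size $m$, and drop the index $I$ from $Z,\rho,\omega$. The force $R_I$ is bounded, so $\bar X_I(t)-\bar X_I(T)=O(\sigma)$. By (3), $\rho^2/(2\sigma)\to\alpha_m$. Hence $\alpha_m\ge0$, that is, $m\ge k$.

**The case $m>\kappa$.** Put $\sqrt{2\sigma}=e^{-\tau}$ and $Y=e^\tau Z$. By Lemma 3, $Y$ stays in a compact subset of $\Omega_m$. With $F(Y)=E_m(Y)-|Y|^2/2$ and a constant $A>0$,
$$|Y'+\nabla F(Y)|\le Ae^{-\tau},$$
where $'=d/d\tau$. Set $\Psi=F(Y)+\frac12A^2e^{-2\tau}$ and $v=|\nabla F(Y)|+Ae^{-\tau}$. Then
$$\Psi'\le-|\nabla F|^2+Ae^{-\tau}|\nabla F|-A^2e^{-2\tau}\le-v^2/4 ,$$
so $\Psi$ decreases to a limit $F_\infty$.

Since $F$ is analytic, the Łojasiewicz gradient inequality [7] and compactness give $\mu\in[\frac12,1)$ with $|F(Y)-F_\infty|^\mu\le C|\nabla F(Y)|$ for large $\tau$. Thus $(\Psi-F_\infty)^\mu\le Cv$, and
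$$-\big((\Psi-F_\infty)^{1-\mu}\big)'\ge cv\ge c|Y'| .$$
So $v$ is integrable, and $Y$ converges to a critical point of $F$, which is a profile.

**The case $m=\kappa$.** Here $m<N$ and $E_m$ is invariant under dilations. By (3), $-C\le\dot\rho\le-c$ near $T$, so $\rho\asymp\sigma$. By Lemma 3, $\omega$ stays in a compact subset of $\Omega_m$. We have $\dot\omega=-\rho^{-2}\nabla E_m(\omega)+O(\rho^{-1})$, whence
$$\tfrac d{dt}E_m(\omega)\le-\tfrac12\rho^{-2}|\nabla E_m(\omega)|^2+C. \tag{4}$$
Since $\int^T\rho^{-2}dt=\infty$, the closure of the trajectory of $\omega$ contains a critical point $\omega_*$.

In the logarithms $s_i$ of the gaps,
$$E_m=-\sum s_i+a\sum_{i<j}\log(e^{s_i}+\dots+e^{s_{j-1}}).$$
This function is convex, and the kernel of its Hessian is exactly the dilation direction (compare the Jensen arguments in [1, 3]). So $\omega_*$ is the unique centred unit critical point, and it is a nondegenerate global minimum on the centred unit sphere. By uniqueness it is symmetric under reflection.

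Along the trajectory it follows that
$$\mathcal E:=E_m(\omega)-E_m(\omega_*)\asymp|\nabla E_m(\omega)|^2\asymp|\omega-\omega_*|^2 .$$
By (4), $\frac d{dt}(\mathcal E/\sigma^2)\le\sigma^{-2}[C-(c-2\sigma)\mathcal E/\sigma^2]$. Hence $\mathcal E/\sigma^2$ is bounded, and
$$|\omega-\omega_*|\le C\sigma. \tag{5}$$
Now (2) gives $\dot\rho\to-(\max\omega_*)(1/u_-+1/u_+)$, which completes the proof. ∎

## 4. Stable profiles

Let $Y\in\Omega_m$ be a profile and $H=\nabla^2E_m(Y)$. Then
$$\sum Y_i=0,\qquad |Y|^2=\alpha_m,\qquad H\mathbf 1=0,\qquad HY=-Y .$$
In particular $m\ge k$. Call $Y$ *stable* if $H(f,f)\ge|f|^2$ for all $f\perp\mathbf 1,Y$. This means that the linearized rescaled flow $\mathrm{Id}-H$ has no positive eigenvalue on $\{\mathbf 1,Y\}^\perp$.

**Proposition 4.** If $Y\in\Omega_m$ is a stable profile, then either $m=k$, or $m=2k-2$ and $\kappa<k-\frac12$.

The proof occupies this section. Notation introduced here is local to it.

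### 4.1. Reduction

Suppose $m\ge2k-1$. On the three-dimensional space of vectors
$$f_i=x_0+x_-\min(Y_i-Y_k,0)+x_+\max(Y_i-Y_k,0),$$
formula (1) gives
$$H(f,f)=-\alpha_kx_-^2-\alpha_{m-k+1}x_+^2-a\sum_{i<k<j}f[i,j]^2\le0 .$$
This space contains a nonzero $f\perp\mathbf 1,Y$, so $Y$ is not stable.

All the remaining cases to be excluded satisfy $m\ge4$ and $\kappa+1\le m\le2\kappa-1$. So assume, for a contradiction, that $Y$ is stable and
$$m\ge4,\qquad 1\le\alpha:=\alpha_m\le\frac{(m-1)^2}{m+1}. \tag{6}$$

Set
$$n=m-2,\qquad \varepsilon=\frac1{m-1},\qquad \nu=1-\frac1m=\frac1{1+\varepsilon},\qquad \theta=1-\frac2m=\nu(1-\varepsilon),$$
$$h=\alpha-1,\qquad s=\frac\alpha m,\qquad \Gamma=\alpha(1-\varepsilon\alpha).$$
Then $a=\frac2m(1+\varepsilon\alpha)=2\varepsilon(1+\frac hm)$.

Let $p=Y_m$ and $q=-Y_1$. By reflection we may assume $p\ge q$. Put
$$S=p+q,\qquad D=\frac{(p-q)^2}\alpha,\qquad u_i=Y_{i+1}-Y_i,\qquad U=\sum u_i^2 .$$
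We shall show that stability forces $U$ to be large, while the profile equation forces it to be small.

### 4.2. Moments and the conformal direction

Testing $\nabla E_m(Y)=Y$ with $f_i=Y_i^2$ and $f_i=Y_i^3$ in (1) gives
$$\sum Y_i^3=p-q,\qquad \sum Y_i^4=-3\alpha+\tfrac32(p^2+q^2)+\tfrac12U+a(m-\tfrac32)\alpha .$$
The orthogonal projection of $(Y_i^2)_i$ on $\{\mathbf 1,Y\}^\perp$ is therefore
$$w_i=Y_i^2-\frac{p-q}\alpha Y_i-s .$$
Put
$$W=|w|^2=\sum Y_i^4-D-\alpha s,\qquad B=w_1+w_m=p^2+q^2-D-2s .$$
Since $a(m-\frac32)\alpha=2\alpha-3s+(2-\varepsilon)\alpha s$, the fourth moment identity becomes
$$U=4s+2\theta\Gamma-3B+2W-D. \tag{7}$$

For $i\ne j$ let $c_{ij}=1_{\{|i-j|=1\}}-a$. The profile equation reads $\sum_{j\ne i}c_{ij}/(Y_i-Y_j)=-Y_i$. Hence the $i$-th component of $H$ applied to $(Y_j^2)_j$ is
$$\sum_{j\ne i}c_{ij}\frac{Y_i+Y_j}{Y_i-Y_j}=-2Y_i^2+a(m-1)-2+1_{\{i\in\{1,m\}\}} .$$
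Pairing with $w$ gives $H(w,w)=B-2W$. Stability thus yields
$$3W\le B. \tag{8}$$

### 4.3. Elementary bounds

Let $c=-(p-q)/n$ be the mean of the inner points $Y_2,\dots,Y_{m-1}$. Put
$$V=\sum_{i=2}^{m-1}(Y_i-c)^2,\qquad P=p-c,\qquad Q=q+c,\qquad \delta=\nu(P-Q)^2 .$$
Then $P\ge Q>0$, $P+Q=S$ and $P-Q=(p-q)/\theta$. Direct computation gives
$$\alpha D=\theta(1-\varepsilon)\delta,\qquad pq=PQ+\frac\delta m,\qquad \alpha=V+2PQ+\delta, \tag{9}$$
and consequently
$$B-hD=2(pq-s)=2\theta PQ-\frac{2V}m=\theta(\alpha-\delta)-V. \tag{10}$$
Also $pq\ge s$, because $\sum(p-Y_i)(Y_i+q)\ge0$.

Suppose a subfamily of the $Y_i$ has mean $x\in(Y_j,Y_{j+1}]$ and mean square deviation $v$. Averaging $(Y_i-Y_j)(Y_i-Y_{j+1})\ge0$ over the subfamily gives $(x-Y_j)(Y_{j+1}-x)\le v$. Therefore
$$U\le(Y_j+q)^2+u_j^2+(p-Y_{j+1})^2\le(x+q)^2+(p-x)^2+2v ,$$
and the second inequality is strict if $j\ge2$. Applying this to all points, and then to the inner points, we get
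$$U\le p^2+q^2+2s,\qquad U<P^2+Q^2+2V/n. \tag{11}$$

Next let $2\le i\le m-2$. Apply (2) to the block $\{1,\dots,i\}$ of the shrinking $m$-particle solution $\sqrt{1-2t}\,Y$ at $t=0$. It gives
$$-\alpha_iu_i\le\max Z\le\tfrac{i-1}i(Y_i-Y_1),$$
so $Y_i-Y_1\ge i(1-ai/2)u_i$. Add the mirror inequality for $Y_m-Y_{i+1}$, and use $i^2+(m-i)^2\le4+n^2$:
$$S\ge Ku_i\quad(2\le i\le m-2),\qquad K:=m+1-\tfrac a2(4+n^2). \tag{12}$$

### 4.4. A consequence of stability

We claim that
$$0\le B\le\tfrac23\theta(1-\delta),\qquad xB-W\le\tfrac29(3x-1)\,\theta(1-\delta)\quad\text{for all }x\ge\tfrac23. \tag{13}$$

First, $D\le\alpha D=S^2-4pq\le S^2-4s$. By (7) and the first bound in (11),
$$\theta\Gamma\le2B+D=S^2-4s+hD\le\alpha(S^2-4s).$$
Hence $S^2\ge4\alpha/m+\theta(1-\varepsilon\alpha)\ge4/m+\theta(1-\varepsilon)=1/\nu$.

Let $b$ and $b'$ be the projections of $e_1+e_m$ and $e_m-e_1$ on $\{\mathbf 1,Y\}^\perp$, where $(e_i)$ is the standard basis. Then
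$$|b|^2=2\theta-D,\qquad |b'|^2=2-\frac{S^2}\alpha,\qquad \langle w,b\rangle=B,\qquad \langle3w-b,b'\rangle=\frac{(1+3h)(p-q)S}\alpha .$$
By Cauchy–Schwarz, $(1+3h)^2D\le|3w-b|^2(2\alpha/S^2-1)$. Since $2\nu\le3\theta$ for $m\ge4$,
$$2\alpha/S^2-1\le\theta+2\nu h\le\theta(1+3h).$$
So $|3w-b|^2\ge(1+3h)D/\theta$. Using $1+\theta=2\nu$, we obtain
$$6B-9W=2\theta-D-|3w-b|^2\le2\theta-\frac{2\nu\alpha D}\theta=2\theta(1-\delta).$$
Now (13) follows from (8). Indeed $0\le 3B\le6B-9W$, and
$$xB-W=\tfrac{3x-1}9(6B-9W)-(x-\tfrac23)(B-3W).$$
In particular $0\le\delta\le1$.

Define $\Lambda=\frac12(P^2+Q^2-U)$. By (7) and (9),
$$\Lambda=2B-W+D+\frac\delta m-s-\theta\Gamma. \tag{14}$$
Put $\beta=\frac1{n(n+1)}$ and $L=1+\frac1n-(\alpha+1)\varepsilon$. Then $D+\delta/m\le\theta(1+\beta)\delta$ and $s+\theta\Gamma=\theta(1+\beta+hL)$. Thus
$$\Lambda\le2B-W-\theta(1+\beta)(1-\delta)-\theta hL. \tag{15}$$

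### 4.5. The case $m=4$

By (6), $\alpha\le\frac95$ and $a\le\frac45$. So $L>0$, and $\beta=\frac16$. By (15) and (13) with $x=2$,
$$\Lambda\le\theta(\tfrac{10}9-\tfrac76)(1-\delta)\le0 .$$
But $2\Lambda=u_2(u_1+u_3)-u_2^2/2$, so $u_2\ge\frac23S$. This contradicts (12), since $K=5-4a\ge\frac95$.

### 4.6. The case $m\ge5$, $\alpha\ge4/3$

By (11), (10) and (14),
$$0<\Lambda+\frac Vn=\Big(2-\frac1n\Big)B-W+\Big(1+\frac hn\Big)D-\theta\Gamma .$$
Using (13), (9) and $1+h/n\le\alpha$, we get
$$\Gamma<\Big(\frac{10}9-\frac2{3n}\Big)(1-\delta)+(1-\varepsilon)\delta. \tag{16}$$
As a function of $\alpha$, $\Gamma$ is concave and symmetric about $(m-1)/2$. By (6), $\frac43\le\alpha\le m-\frac73$. Hence $\Gamma\ge\Gamma(\frac43)\ge\Gamma(1)=1-\varepsilon$. Moreover
$$\Gamma(\tfrac43)-\Big(\frac{10}9-\frac2{3n}\Big)=\frac{2(n-1)(n-3)}{9n(n+1)}\ge0 .$$
This contradicts (16).

### 4.7. The case $m\ge5$, $1\le\alpha\le4/3$

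Now $0<\varepsilon\le\frac14$, $0\le h\le\frac13$, $\theta\ge\frac35$ and $\beta\le\frac1{12}$. Put $r=Q/S\in(0,\frac12]$ and $g=r(1-r)$.

**Lower bound for $U$.** We have $L\ge1+\frac1n-\frac7{3(n+1)}\ge\frac34$, the last inequality being $(n-3)(3n-4)\ge0$. By (9) and (10), $B\le2\theta PQ+\theta h$. Use (13) with $x=\frac{11}6+\frac32\beta$ in (15):
$$\Lambda\le(\tfrac16-\tfrac32\beta)B-\tfrac34\theta h\le\xi PQ-\tfrac7{12}\theta h,$$
where
$$\xi=\theta(\tfrac13-3\beta)=\frac{1-2\varepsilon}3-\frac{7\varepsilon^2}{3(1+\varepsilon)}>0 .$$
Therefore
$$U\ge U_0+\tfrac7{10}h,\qquad U_0:=S^2\big(1-(2+2\xi)g\big). \tag{17}$$

**Upper bound for $S$.** From $2(pq-s)\le B\le\frac23\theta(1-\delta)$ and (9) we get
$$3mPQ+(m+1)\delta\le m+1+3h .$$
Substitute $PQ=gS^2$ and $\delta=\nu S^2(1-4g)$, and use $3/(m^2-1)\ge2\varepsilon^2$. With $\gamma=1-2\varepsilon^2$ this gives
$$\nu S^2(1-\gamma g)\le1+\frac{3h}{m+1}. \tag{18}$$
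In particular $U_0\le\frac54\cdot\frac76=\frac{35}{24}$.

**Upper bounds for the gaps.** All decimals below are exact. Put
$$\zeta=1-\frac h5,\qquad M=0.3(1+\varepsilon),\qquad \lambda=0.8-1.7\varepsilon,\qquad \bar u=(1-r)(1-\lambda r).$$
We claim that
$$\zeta u_i/S\le M\quad(i\le m-2),\qquad \zeta u_{m-1}/S\le\bar u. \tag{19}$$

For the inner gaps, $K=4-5\varepsilon-h\nu(1-2\varepsilon+5\varepsilon^2)$. So $KM-\zeta$ is affine in $h$. Its values at $h=0$ and $h=\frac13$ are $0.2-0.3\varepsilon-1.5\varepsilon^2$ and $\frac16-0.1\varepsilon-2\varepsilon^2$. Both are positive, so (12) gives (19) for $2\le i\le m-2$.

For the end gaps define, on $[0,1]$,
$$\Pi(x)=\frac{(1-x)(1-x+\varepsilon x)}{1-\gamma x(1-x)}\le1,\qquad \Phi(x)=2(1-\varepsilon x)-\Pi(x).$$
We first check that
$$\Phi(1-r)\ge\max(1,r/M),\qquad \Phi(r)\ge\frac1{1-\lambda r}. \tag{20}$$

Since $\Pi(1-r)\le(1+\varepsilon)/3$, we have $\Phi(1-r)\ge(5-7\varepsilon)/3+2\varepsilon r$. This is at least $1$, and at least $r(10-8\varepsilon)/3$. As $M(10-8\varepsilon)/3=1+0.2\varepsilon(1-4\varepsilon)\ge1$, the first inequality follows.

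For the second, compute
$$\frac{\Phi(r)-1}r=\frac{1-(\varepsilon-2\varepsilon^2)(1-r)}{1-\gamma g}-2\varepsilon\ \ge\ \phi(r):=\frac{1-\varepsilon+2\varepsilon^2}{1-\gamma r(1-r)}-2\varepsilon .$$
It suffices to show $\phi(r)\ge\lambda/(1-\lambda r)$. On $[0,\frac12]$ the left side is concave, because $0<\gamma\le1$, and the right side is convex. So only the endpoints matter. Using $\phi(\frac12)\ge\frac43-\frac{10}3\varepsilon$, we find
$$\phi(0)-\lambda=\frac{(1-4\varepsilon)(2-5\varepsilon)}{10}\ge0,\qquad \Big(1-\frac\lambda2\Big)\phi(\tfrac12)-\lambda\ge\frac{\varepsilon(5-17\varepsilon)}6\ge0 .$$
This proves (20).

The profile equation for the last particle and Jensen's inequality give
$$\frac1{u_{m-1}}=a\sum_{j<m}\frac1{p-Y_j}-p\ge\frac{an}P+\frac aS-p .$$
Since $p=\nu(P+\varepsilon Q)$, (18) gives $pP\le(1+3h/m)\Pi(r)$. As $\Pi(r)\le1\le\Phi(r)$,
$$\frac P{u_{m-1}}\ge2\Big(1+\frac hm\Big)(1-\varepsilon r)-\Big(1+\frac{3h}m\Big)\Pi(r)\ge\Big(1-\frac hm\Big)\Phi(r)\ge\zeta\Phi(r).$$
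In the same way $Q/u_1\ge\zeta\Phi(1-r)$. With (20), this completes the proof of (19).

**Upper bound for $U$.** The numbers $\zeta u_i/S$ have sum at most $1$, and $\bar u\ge\frac12(1-\frac\lambda2)\ge M$. By (19),
$$\zeta^2U/S^2\le\max_{0\le x\le\bar u}\big(x^2+M(1-x)\big)=1-(1-\bar u)(1-M+\bar u).$$
Moreover
$$\frac{(1-\bar u)(1-M+\bar u)}g=\frac{1-M}{1-r}+2\lambda(1-r)+1-\lambda M-\lambda^2g\ \ge\ \sqrt{8\lambda(1-M)}+1-\lambda M-\frac{\lambda^2}4 .$$
The right side exceeds $2+2\xi$. Indeed, $2\xi\le\frac23-\frac43\varepsilon-\frac{56}{15}\varepsilon^2$ gives
$$1+2\xi+\lambda M+\lambda^2/4\le2.07-2.28\varepsilon-3.5\varepsilon^2,$$
and for $0\le\varepsilon\le\frac14$,
$$\begin{aligned}8\lambda(1-M)-(2.07-2.28\varepsilon-3.5\varepsilon^2)^2&=0.1951-2.0008\varepsilon+13.3716\varepsilon^2-15.96\varepsilon^3-12.25\varepsilon^4\\&\ge0.19-2.01\varepsilon+8\varepsilon^2>0 .\end{aligned}$$
We conclude that $\zeta^2U<U_0$.

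Combine this with (17), $\zeta^2\ge\frac56$ and $U_0\le\frac{35}{24}$:
$$\tfrac7{12}h\le\tfrac7{10}\zeta^2h<(1-\zeta^2)U_0\le\tfrac{2h}5\cdot\tfrac{35}{24}=\tfrac7{12}h .$$
This contradiction proves Proposition 4. ∎

## 5. Unstable blow-up is exceptional

Call a cluster *critical* if its size is $\kappa$, and *supercritical* otherwise. The *index* of a profile is the number of positive eigenvalues of $\mathrm{Id}-H$ on $\mathbf 1^\perp$. Since $(\mathrm{Id}-H)Y=2Y$, the index is at least $1$. It equals $1$ exactly when the profile is stable.

**Proposition 5.** The initial data for which one of the following holds form a set of Hausdorff dimension at most $N-1$:

(a) the indices of the limiting profiles of the supercritical clusters have sum at least $2$;

(b) all clusters are critical, and there are at least two.

*Proof.* We split these solutions into countably many classes. For each class we find $\sigma_0>0$ such that the points $X(T-\sigma_0)$ lie on a Lipschitz graph over a subspace of dimension at most $N-2$. The initial data of the class then lie in the image of a subset of (graph)$\,\times\,\mathbb R$ under the smooth backward flow. This image has dimension at most $N-1$, as required.

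*The classes.* Fix the partition of the particles into clusters and singletons. Write $E_N=E^{\rm s}+E^{\rm c}+\mathcal R$, where $E^{\rm s}$ and $E^{\rm c}$ are the sums of $E_{|I|}(X_I)$ over the supercritical and the critical clusters. The remainder $\mathcal R$ involves only distances between different parts.

Let $\mathcal V$ be the space of vectors supported on the supercritical clusters and with mean zero on each of them. With $\sigma=T-t$ and $\ell=\sqrt{2\sigma}=e^{-\tau}$, write
$$X=\ell y+x,\qquad y\in\mathcal V,\quad x\in\mathcal V^\perp .$$

In case (a), consider any tuple $y_*\in\mathcal V$ of profiles of total index at least $2$. Let $\mu$ be the least positive eigenvalue of $\mathcal L=\mathrm{Id}-\nabla^2E^{\rm s}(y_*)$ on $\mathcal V$. Choose an open ball about $y_*$ on which $\|\nabla^2E^{\rm s}-\nabla^2E^{\rm s}(y_*)\|\le\mu/10$. Countably many such balls cover all these tuples.

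A class is specified by the partition, an integer $j\ge2$ and, in case (a), one of these balls. It consists of the solutions with $T>1/j$ such that, for $0<\sigma\le1/j$:

* different parts are at distance at least $1/j$;
* in case (a), $y$ lies in the ball;
* each critical cluster satisfies $\langle Z_I,\omega_*\rangle\ge\sigma/j$ and $|Z_I-\langle Z_I,\omega_*\rangle\omega_*|\le j\sigma^2$.

By Theorem B and (5), every solution satisfying (a) or (b) belongs to a class. For fixed $\sigma$ these conditions are convex in $X$, and they bound $\nabla\mathcal R$ and $\nabla^2\mathcal R$. Constants below depend only on the class.

*Critical clusters.* Let $Z$ satisfy the third condition with $\sigma$ small. Then $|Z/|Z|-\omega_*|\le C\sigma$, and so $|\nabla E_k(Z)|\le C$ by homogeneity. For $v\perp\mathbf 1$, let $v^\perp$ be the component of $v$ orthogonal to $Z$. We have $\nabla^2E_k(Z)Z=-\nabla E_k(Z)\perp Z$, and $\omega_*$ is nondegenerate. Hence
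$$\nabla^2E_k(Z)(v,v)\ge2c\frac{|v^\perp|^2}{|Z|^2}-C\frac{|v||v^\perp|}{|Z|}\ge c\frac{|v^\perp|^2}{|Z|^2}-C'|v|^2 .$$
Compare two solutions of one class at equal values of $\sigma$, and denote differences by $\Delta$. Integrate the last bound along the segment joining the two values of $Z_I$. Along it, $Z/|Z|$ moves with speed $|v^\perp|/|Z|$, where $v=\Delta Z_I$. Thus
$$\langle\Delta\nabla E_k(Z_I),\Delta Z_I\rangle\ge c|\Delta\omega_I|^2-C|\Delta Z_I|^2. \tag{21}$$

*Case (a).* With $\pi$ the orthogonal projection on $\mathcal V$, the equations are
$$y'=y-\nabla E^{\rm s}(y)-\ell\,\pi\nabla\mathcal R(X),\qquad x'=-\ell^2\big(\nabla E^{\rm c}(x)+(1-\pi)\nabla\mathcal R(X)\big).$$
Split $\Delta y=\Delta y_++\Delta y_-$ along the positive and the nonpositive eigenspaces of $\mathcal L$. Put $A_+=|\Delta y_+|^2$ and $A_-=|\Delta y_-|^2+|\Delta x|^2$. By (21) and the choice of the ball, for $\sigma\le\sigma_0$ with $\sigma_0$ small,
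$$\tfrac12(A_+-A_-)'\ge\mu A_+-\Big(\frac\mu{10}+C\ell\Big)(A_++A_-)\ge\frac\mu4(A_+-A_-).$$
Since $A_+$ stays bounded as $\tau\to\infty$, we must have $A_+\le A_-$ at $\sigma_0$. This holds for every pair of solutions in the class. The positive eigenspace has dimension at least $2$, so we obtain the required graph.

*Case (b).* By (21),
$$\tfrac12\tfrac d{dt}|\Delta X|^2\le C|\Delta X|^2-c\sum_I|\Delta\omega_I|^2 .$$
Let $\Delta_0$ be the value of $|\Delta X|$ at $\sigma_0$. Then $|\Delta X|\le C\Delta_0$ for $\sigma\le\sigma_0$, and $\int_0^{\sigma_0}|\Delta\omega_I|^2d\sigma\le C\Delta_0^2$.

For a critical cluster $\dot\rho_I=\langle\omega_I,R_I\rangle$, so $|\Delta\dot\rho_I|\le C(|\Delta\omega_I|+|\Delta X|)$. Since $\Delta\rho_I=0$ at $\sigma=0$, we get $|\Delta\rho_I|\le C\sqrt{\sigma_0}\,\Delta_0$ at $\sigma_0$. There we also have $\Delta\rho_I=\langle\Delta Z_I,\omega_*\rangle+O(\sigma_0\Delta_0)$.

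Apply this to two clusters. For small $\sigma_0$, the projection of $\Delta X$ on a fixed two-dimensional subspace has norm at most $\Delta_0/2$. This again gives the required graph. ∎

## 6. Proof of Theorem A

**Part 1.** Take data outside the exceptional set of Proposition 5. If there is no supercritical cluster, there is exactly one cluster, of size $\kappa=k$.

Otherwise there is exactly one supercritical cluster, and its profile is stable. By Proposition 4, either its size is $k$, or its size is $2k-2$ and $\kappa<k-\frac12$. In both cases $\kappa<k$, so there are no critical clusters.

**Part 2.** The dimension bound follows from the argument just given. If $N=k$, then $G=\Omega_N$, so let $N>k$.

Suppose that at some time a block $J$ of size $k$ satisfies $\rho_J<\eta d_J$, and that every gap not inside $J$ exceeds $C_0\sqrt{8N\rho_Jd_J}$. By Lemmas 1 and 2, none of these gaps closes. Since clusters have at least $k$ particles, $J$ is the only cluster.

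This condition is open and can be satisfied. Every solution with data in $G$ satisfies it shortly before $T$. By continuous dependence on the data, $G$ is open and nonempty.

**Part 3.** We construct two slightly subcritical groups, each confined by the pressure of the gap that separates them.

Let $j=k-1\ge2$, $m=2j$ and $0<a<2/j$. The function
$$F(X)=E_m(X)-\alpha_m\log|X-\bar X\mathbf 1|$$
is invariant under translations and dilations. Up to these, write $X=(-\frac12\mathbf 1+z,\ \frac12\mathbf 1+z')$ with $z,z'\in\Omega_j$ of mean zero. We call $(z,z')$ the *shape* of $X$. Then $F=E_j(z)+E_j(z')+\mathcal R_a(z,z')$, where
$$\mathcal R_a=-\log(1+z_1'-z_j)+a\sum_{i,l}\log(1+z'_l-z_i)-\frac{\alpha_m}2\log\Big(\frac j2+|z|^2+|z'|^2\Big).$$
Since $z$ and $z'$ have mean zero,
$$\mathcal R_a=\mathcal R_a(0)+z_j-z_1'+O(|z|^2+|z'|^2),$$
uniformly in $a$. So there are $r_0\in(0,\frac14)$ and $c,C>0$, depending only on $j$, such that
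$$c(|z|+|z'|)\le\mathcal R_a-\mathcal R_a(0)\le C(|z|+|z'|)\qquad\text{for }|z|,|z'|\le r_0 .$$

Let $E^0$ be $E_j$ with $a$ replaced by $2/j$. It is dilation invariant. It is also nonnegative: this is the discrete logarithmic HLS inequality of [1, 2], and it follows by summing
$$2\log(z_l-z_i)\ge\log(z_{i+1}-z_i)+\log(z_l-z_{l-1})$$
over $i<l$. Let $e_0=\inf E^0$. For $|z|\le r_0$,
$$E_j(z)=E^0(z)+\Big(\frac2j-a\Big)\sum_{i<l}|\log(z_l-z_i)| .$$
Put $\tilde F=F-\mathcal R_a(0)-2e_0$ and
$$\mathcal K=\{|z|,|z'|\le r_0,\ \tilde F\le cr_0/2\}.$$
On $\mathcal K$ we have $|z|+|z'|\le r_0/2$, and all gaps are bounded below.

Choose $z^0$ of mean zero with $E^0(z^0)$ close to $e_0$, and dilate it to have small norm. Then take $a$ close enough to $2/j$. This gives $\tilde F(z^0,z^0)<cr_0/4$ whenever $j<\kappa<j+\delta_k$, with $\delta_k\in(0,1)$ depending only on $k$.

Let $J=\{1,\dots,m\}$ and $\rho_0>0$. Consider the nonempty open set of data for which:

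* the shape of $X_J$ satisfies $|z|,|z'|<r_0$ and $\tilde F<cr_0/4$;
* $\rho_J<\rho_0$;
* all gaps not inside $J$ lie in $(1,2)$.

If $N>m$ and $\rho_0$ is small, Lemmas 1 and 2 show that $T\le16N\rho_0$ and that the gaps not inside $J$ stay above $\frac12$. So $R_J$ is uniformly bounded. If $N=m$, then $R_J=0$.

We have $\nabla F\perp Z_J$ and $\nabla E_m=\nabla F+\alpha_mZ_J/\rho_J^2$. Hence
$$\frac d{dt}F(X_J)=-|\nabla F|^2+\langle\nabla F,R_J\rangle\le\tfrac14|R_J|^2 .$$
For small $\rho_0$, $F$ therefore increases by less than $cr_0/4$ before time $T$. By continuity the shape remains in $\mathcal K$, so all gaps inside $J$ remain comparable to each other. Some gap closes at time $T$, and it must lie inside $J$. Thus $J$ is the only cluster, and it has $2k-2$ particles. ∎
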